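\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Glie}{\mathfrak{g}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{stat}[thm]{Statement}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{Simple tensor products and common factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Hernandez states that a tensor product of simple finite-dimensional modules over a quantum affine algebra is simple whenever any two of its factors have a simple product. We give a short proof in all types under one extra hypothesis: no variable $Y_{i,a}$ divides the highest monomials of three non-real factors. We do not obtain the unrestricted statement. We also show that one step of the original proof is false, and that a natural list of formal properties of intertwiners is not enough to replace it.
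\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a quantum affine algebra $\U_q(\Glie)$ of any type, twisted or not, with $q\in\CC^*$ not a root of unity. We write $\F$ for its category of finite-dimensional representations. The main result of \cite{H1} reads as follows.

\begin{stat}[Hernandez]\label{full}
For simple objects $S_1,\dots,S_N$ of $\F$, the module $S_1\otimes\cdots\otimes S_N$ is simple exactly when all the $S_j\otimes S_k$ with $j<k$ are simple.
\end{stat}

The necessity of the condition is easy (Section \ref{end}), and the problem is its sufficiency. Our aim was a simpler proof of Statement \ref{full} at full strength. \emph{This paper falls short of that aim}: we need an extra hypothesis.

A simple module $S$ is {\it real} if $S\otimes S$ is simple. Non-real simple modules exist by \cite{L}. Each simple module $S$ is determined by its highest monomial $M(S)$, a product of variables $Y_{i,a}$ which records the roots of its Drinfeld polynomials. We prove the following.

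\begin{thm}\label{main}
Let $S_1,\dots,S_N$ be simple objects of $\F$ such that $S_j\otimes S_k$ is simple for all $j<k$. Assume that no variable $Y_{i,a}$ divides $M(S_j)$ for three indices $j$ with $S_j$ non-real. Then $S_1\otimes\cdots\otimes S_N$ is simple.
\end{thm}

The real factors are unrestricted, and there may be any number of non-real ones. Here is the closest earlier work.

\begin{itemize}
\item Before \cite{H1}, Statement \ref{full} was known for $\hat{sl}_2$ \cite{CP1} and for fundamental modules \cite{AK,FM}. The last part of the argument of \cite{H1} extends one given in \cite{HL} for a small subcategory.

\item Kang, Kashiwara, Kim and Oh \cite{KKKO} showed how the $R$-matrix controls a product of two simple modules when one of them is real. Proposition \ref{real} below and its proof are theirs.

\item Their method gives Statement \ref{full} when at most two factors are non-real. This is written out for $p$-adic general linear groups by Gurevich and M\'inguez \cite{GM}. We claim no novelty for that case.

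\item Hernandez \cite{H2} states a stronger theorem, about cyclic products, with a different final argument. We have not verified the last step of that argument, and we do not use the theorem.
\end{itemize}

Our addition is the treatment of non-real factors. In a minimal counterexample, each factor can be moved to the first place, and the product of the others is simple. A single simple quotient then produces the same nontrivial monomial in the normalized $q$-characters of all the factors. This forces a common variable. The proof needs no subcategories, no truncated $q$-characters, and no cyclicity theorem for products of fundamental modules.

Two further results bear on the remaining case. First, the proof in \cite{H1} relies on a surjectivity assertion which fails already for $\hat{sl}_2$. Secondly, we construct a Hopf superalgebra with cyclic ordered products of real ``fundamental'' modules and with rational $R$-matrices, for which the analog of Statement \ref{full} is false. Neither result disproves Statement \ref{full} itself.

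Section \ref{rem} lists the published facts that we use. Section \ref{vec} deals with highest weight vectors and Section \ref{int} with intertwiners. Theorem \ref{main} is proved in Section \ref{end}. The two further results are in Section \ref{disc}.

\section{Reminders on finite-dimensional representations}\label{rem}

We follow the conventions of \cite{H1}. In particular all modules are of type $1$, and $\Delta(x_i^+)=x_i^+\otimes 1+k_i\otimes x_i^+$. The Drinfeld generators are denoted by $x_{i,p}^\pm$, $h_{i,r}$, $k_i^{\pm1}$. Weights are taken with respect to the underlying quantum group of finite type. Their multiplicities are invariant under its Weyl group, whose longest element is $w_0$.

\subsection{}\label{simples}
A simple module $S$ has a highest weight, of multiplicity one. The corresponding weight space is the common kernel of the $x_{i,p}^+$. See \cite{CP2}, and \cite{CP3,H3} for the twisted types.

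Every $V$ in $\F$ is the direct sum of its generalized eigenspaces $V_m$ for the $k_i$ and the $h_{i,r}$ with $r>0$. These are indexed by Laurent monomials $m$ in the $Y_{i,a}$. Multiplying monomials adds the eigenvalues of the $h_{i,r}$ and multiplies those of the $k_i$. The $q$-character
$$\chi_q(V)=\sum_m \dim(V_m)\,m$$
is an injective ring morphism on the Grothendieck ring \cite{FR,H3}. So this ring is commutative, and the simplicity of a tensor product does not depend on the order of the factors.

The monomial of a highest weight vector of $S$ is $M(S)$. The map $S\mapsto M(S)$ is a bijection from the classes of simple modules to the monomials with nonnegative exponents. Its inverse is written $m\mapsto L(m)$. For variables $Y_1,\dots,Y_s$, the module $L(Y_1\cdots Y_s)$ is the composition factor of $L(Y_1)\otimes\cdots\otimes L(Y_s)$ which contains the highest weight.

Duality sends the highest weight $\lambda$ to $-w_0\lambda$, so it permutes the fundamental modules: $L(Y)^*\cong L(Y^*)$. The composition factor above also contains the lowest weight, by Weyl group invariance. Hence
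\begin{equation}\label{dual}
L(Y_1\cdots Y_s)^*\cong L(Y_1^*\cdots Y_s^*).
\end{equation}

\subsection{}
Let $w$ be a highest weight vector of a simple module, and let $v$ be any vector of an object of $\F$. Damiani's coproduct formulae (\cite[Proposition 7.1]{D1} and \cite[Propositions 7.1.2, 7.1.5]{D2}) give, for $p\in\ZZ$ and $r>0$,
\begin{equation}\label{cop}
x_{i,p}^+(v\otimes w)=(x_{i,p}^+v)\otimes w,\qquad
h_{i,r}(v\otimes w)=(h_{i,r}v)\otimes w+v\otimes(h_{i,r}w).
\end{equation}

\subsection{}\label{order}
There is a strict partial order $\prec$ on the variables with the following property:
\begin{center}
{\it for each variable $Y$, only variables $\succ Y$ occur in $\chi_q(L(Y))-Y$.}
\end{center}
In the untwisted types, $Y_{i,a}\prec Y_{j,b}$ means $b\in aq^{\ZZ_{>0}}$, and the property is proved in \cite[Section 6]{FM}. In the twisted types, the fundamental $q$-characters come from simply-laced ones by a substitution of variables \cite[Theorem 4.15]{H3}. The property is then inherited if we set $Y_{i,a^{d_i}}\prec Y_{j,b^{d_j}}$ for $b\in a\epsilon^{\ZZ}q^{\ZZ_{>0}}$. Here $\epsilon$ is a root of unity whose order is the twisting order, and the exponents $d_i$ of the substitution divide that order.

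\subsection{}\label{rmat}
Let $V(z)$ denote $V$ with a formal spectral parameter $z$. The universal $R$-matrix gives intertwiners
$$R^{\rm univ}_{V,W}(z):V(z)\otimes W\longrightarrow W\otimes V(z)$$
with coefficients in formal series. They are natural in $W$ and satisfy
$$R^{\rm univ}_{V,W\otimes W'}=(1\otimes R^{\rm univ}_{V,W'})(R^{\rm univ}_{V,W}\otimes 1).$$
Suppose that $V,W$ are simple, with highest weight vectors $v,w$. Then $R^{\rm univ}_{V,W}(z)$ is a nonzero scalar series times a rational intertwiner $R_{V,W}(z)$ which sends $v\otimes w$ to $w\otimes v$. See \cite[Sections 8, 9]{K}, and the summaries in \cite[Section 2.2]{KKKO} and \cite[Section 2.5]{H2}.

For a product $W=W_1\otimes\cdots\otimes W_n$ of simple modules, let $R_{V,W}(z)$ be the composite of the $R_{V,W_k}(z)$. It is proportional to $R^{\rm univ}_{V,W}(z)$. By naturality, every submodule $X\subset W$ satisfies
\begin{equation}\label{nat}
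R_{V,W}(z)(V\otimes X)\subset (X\otimes V)\otimes\CC(z).
\end{equation}

\section{Tensor products with a highest weight vector}\label{vec}

We begin with a standard fact about Hopf algebras.

\begin{lem}\label{gen}
Let $V,W$ be in $\F$ with $W$ simple, and let $0\neq w\in W$. Then $V\otimes w$ generates $V\otimes W$.
\end{lem}

\begin{proof}
Let $\mathsf S$ be the antipode. For $g\in\U_q(\Glie)$ and $v\in V$ we have, in Sweedler's notation,
$$v\otimes gw=\sum g_{(2)}\cdot\left(\mathsf S^{-1}(g_{(1)})v\otimes w\right).$$
The vectors $gw$ exhaust $W$.
\end{proof}

The idea of restricting a morphism to $V\otimes w$ comes from \cite[Lemma 8.5]{HL} and \cite[Proposition 5.6]{H1}. We apply it to an arbitrary simple quotient.

\begin{prop}\label{quot}
Let $V,W$ be in $\F$ with $W$ simple, and let $L$ be a simple quotient of $V\otimes W$. Then $M(L)M(W)^{-1}$ occurs in $\chi_q(V)$.
\end{prop}

\begin{proof}
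Let $w$ be a highest weight vector of $W$, and let $P\subset L$ be the image of $V\otimes w$. By Lemma \ref{gen}, $P\neq 0$. The space $P$ is a sum of weight spaces, and it is stable under the $x_{i,p}^+$ by \eqref{cop}. A vector of maximal weight in $P$ is therefore a highest weight vector of $L$.

Again by \eqref{cop}, the image of $V_m\otimes w$ lies in $L_{mM(W)}$. So $M(L)=mM(W)$ for some $m$ with $V_m\neq0$.
\end{proof}

The next lemma is a form of the left-negativity argument of \cite{FM}.

\begin{lem}\label{min}
Let $S$ be simple and let $\mu\neq1$ be a monomial of $M(S)^{-1}\chi_q(S)$. If $Y$ is minimal for $\prec$ among the variables occurring in $\mu$, then $Y$ divides $M(S)$.
\end{lem}

\begin{proof}
Write $M(S)=Y_1\cdots Y_s$. Then $\mu M(S)$ occurs in $\prod_t\chi_q(L(Y_t))$. By Section \ref{order}, there is a nonempty set $T\subset\{1,\dots,s\}$ such that
$$\mu=\prod_{t\in T}Y_t^{-1}n_t,$$
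where the monomial $n_t$ involves only variables $\succ Y_t$. As $Y$ occurs in $\mu$, we have $Y\succeq Y'$ for some minimal element $Y'$ of $\{Y_t\}_{t\in T}$. No $n_t$ involves $Y'$, so $Y'$ occurs in $\mu$ with a negative exponent. The minimality of $Y$ gives $Y=Y'$.
\end{proof}

\section{Intertwiners and real modules}\label{int}

In this section $V,W_1,\dots,W_n$ are simple modules such that every $V\otimes W_k$ is simple. We set $W=W_1\otimes\cdots\otimes W_n$. The following lemma is well known.

\begin{lem}\label{swap}
The map $R_{V,W}(z)$ is regular at $z=1$, and its value there is an isomorphism $V\otimes W\cong W\otimes V$.
\end{lem}

\begin{proof}
It is enough to treat $n=1$. If there were a pole, its leading coefficient would be a nonzero morphism killing the highest weight vector of the simple module $V\otimes W$. This is impossible. So $R_{V,W}(1)$ is defined and nonzero. It is injective by simplicity, and bijective by dimension.
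\end{proof}

\begin{prop}[\cite{KKKO}]\label{real}
If $V$ is real and $W$ is simple, then $V\otimes W$ is simple.
\end{prop}

\begin{proof}
Set $R=R_{V,W}(1)$. By Lemma \ref{swap}, $R_{V,V}(1)$ is defined. It is an endomorphism of the simple module $V\otimes V$ fixing the highest weight vector, so it is the identity. Hence $R_{V,V\otimes W}(1)=1\otimes R$.

Let $X\subset V\otimes W$ be a submodule containing a vector $x\neq0$. By \eqref{nat},
$$V\otimes R(x)\subset X\otimes V\qquad\text{inside } V\otimes W\otimes V.$$
Since $R(x)\neq0$, there is a linear form $\xi$ on $V$ such that $w=(1\otimes\xi)R(x)$ is nonzero. Applying $\xi$ to the last factor gives $V\otimes w\subset X$. By Lemma \ref{gen}, $X=V\otimes W$.
\end{proof}

\section{End of the proof of Theorem \ref{main}}\label{end}

We first recall why the condition in Statement \ref{full} is necessary. By Section \ref{simples} we may put any two factors in the first two places. A proper nonzero submodule of their product, tensored with the other factors, is a proper nonzero submodule of the whole product.

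Now let the $S_j\otimes S_k$ be simple, and suppose that $S_1\otimes\cdots\otimes S_N$ is not. Choose a minimal set of indices $J$ such that $V=\bigotimes_{j\in J}S_j$ is not simple. Then $|J|\geq3$. We show that the $S_j$ with $j\in J$ are all non-real, and that their highest monomials have a common variable. This contradicts the hypothesis of the theorem.

For $j\in J$, the module $W_j=\bigotimes_{k\in J\setminus\{j\}}S_k$ is simple by minimality. Its highest monomial is $\prod_{k\in J\setminus\{j\}}M(S_k)$. Lemma \ref{swap} moves $S_j$ past the factors which precede it, so
\begin{equation}\label{front}
V\cong S_j\otimes W_j\qquad\text{for every } j\in J.
\end{equation}
By Proposition \ref{real}, none of these $S_j$ is real.

Let $\lambda$ be the highest weight of $V$. It has multiplicity one. Let $X$ be a proper nonzero submodule of $V$.

Suppose first that $\lambda$ is a weight of $X$. Take a simple quotient $L$ of $V/X$. As $\lambda$ is not a weight of $L$, the monomial
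$$\mu=M(L)\prod_{k\in J}M(S_k)^{-1}$$
is different from $1$. By \eqref{front} and Proposition \ref{quot}, $\mu$ occurs in $M(S_j)^{-1}\chi_q(S_j)$ for every $j\in J$. Fix a minimal variable of $\mu$. By Lemma \ref{min}, it divides $M(S_j)$ for every $j\in J$.

Suppose now that $\lambda$ is not a weight of $X$. Then neither is $w_0\lambda$. So the annihilator $X^\perp$ is a proper submodule of $V^*$ which contains the highest weight $-w_0\lambda$ of $V^*$. The module $V^*$ is the product of the $S_j^*$ ($j\in J$) in reverse order, and its proper subproducts are simple. By the previous case, the $M(S_j^*)$ have a common variable. By \eqref{dual}, so do the $M(S_j)$. \qed

\section{Discussions}\label{disc}

Nothing in this section is needed for Theorem \ref{main}.

\subsection{}
Let us describe the case left out. Given a minimal set $J$ as above, keep two factors and merge the others into one simple module. This shows that a counterexample to Statement \ref{full}, if there is one, exists with $N=3$. By Theorem \ref{main}, what remains is the case of three non-real modules whose highest monomials have a common variable.

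\subsection{}
The argument of \cite{H1} cannot be used as written for this case. We refer to the arXiv text. There, $S_+$ is the simple module attached to the part of $M(S)$ lying at the top level $\ell$ of spectral parameters. In \cite[Section 6]{H1} it is asserted that, whenever $S_i\otimes S_j$ is simple, a certain morphism
$$\bar\alpha:(S_j)_+\otimes S_i\longrightarrow S_i\otimes(S_j)_+$$
is surjective. These surjections are then composed to finish the proof.

Take $\Glie=\hat{sl}_2$ and $\ell=2$. Write $Y=Y_{1,1}$ and $Z=Y_{1,q^2}$, and let
$$S_i=S_j=S=L(Y^2Z),\qquad\text{so that } S_+=L(Z).$$
The $q$-segments $\{1\}$ and $\{1,q^2\}$ are nested. By \cite{CP1}, every tensor product of copies of $L(Y)$ and $L(YZ)$ is therefore simple. Thus $S\cong L(Y)\otimes L(YZ)$ has dimension $6$, and $S\otimes S$ is simple.

By \cite[Corollary 5.5]{H1}, $S_+\otimes S$ is generated by its highest weight vector. A morphism to $S\otimes S_+$ is thus unique up to a scalar. By the same corollary, the image of a nonzero one is $L(Y^2Z^2)\cong L(YZ)^{\otimes2}$, of dimension $9$. But $S\otimes S_+$ has dimension $12$. So $\bar\alpha$ is not surjective. Since $S_i=S_j$, reordering the factors does not help.

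The error arises where the inverse image of $(S_j)_{\geq\ell}$ under $(S_j)_+\otimes(S_j)_-\to S_j$ is identified with $(S_j)_+\otimes(u_j)_-$. This omits the kernel of the map.

\subsection{}
One might try to replace this step by a more careful use of cyclicity and of the Yang--Baxter equation. The following example limits such attempts. We call a morphism {\it normalized} if it preserves the chosen highest weight vectors.

\begin{prop}\label{toy}
There are a Hopf superalgebra with a one-parameter group of automorphisms, giving twists $V\mapsto V(z)$, and simple finite-dimensional highest weight modules $V_0,V_1,V_2,V_3$, with the following properties.
\begin{enumerate}
\item Every tensor product $W_+$ of copies of $V_1,V_2,V_3$ is simple. So is every tensor power $W_-$ of $V_0$.
\item The module $W_+\otimes W_-$ is generated by its highest weight vector. It has a normalized morphism to $W_-\otimes W_+$, whose image is simple.
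\item For any two such images $S,S'$, the module $S(z)\otimes S'$ is simple for generic $z$. There are normalized isomorphisms $S(z)\otimes S'\to S'\otimes S(z)$, rational in $z$, which satisfy the Yang--Baxter equation.
\item For $k=1,2,3$, let $S_k$ be the image of $V_k\otimes V_0\to V_0\otimes V_k$. Then $S_j\otimes S_k$ is simple for $j\neq k$, but $S_1\otimes S_2\otimes S_3$ is not.
\end{enumerate}
\end{prop}

The construction is modelled on the Yangian of $gl(1|1)$. It uses the classical realization theory of linear systems, for which see \cite{BGK}.

\begin{proof}
{\it The algebra.} Take even generators $d,h$ and odd generators $e_a,f_a$ ($1\le a\le4$), with the relations
$$[d,h]=0,\qquad [d,e_a]=e_a,\qquad [d,f_a]=-f_a.$$
Let $d,e_a,f_a$ be primitive, and set
$$\Delta(h)=h\otimes1+1\otimes h+\sum_a f_a\otimes e_a.$$
This defines a Hopf superalgebra, whose antipode sends $h$ to $-h+\sum_af_ae_a$. The automorphisms send $h$ to $h-zd$ and fix the other generators. Weights are eigenvalues of $d$.

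{\it The modules.} Let $E=\CC^4$, with basis $(\varepsilon_a)$. A {\it system} $\Sigma=(X,T,B,C)$ consists of a finite-dimensional space $X$ and linear maps $T:X\to X$, $B:E\to X$, $C:X\to E$. Put
$$\psi_\Sigma(u)=1+C(u-T)^{-1}B,\qquad T^\times=T-BC.$$
The exterior algebra $\Lambda X$ becomes a module $\Lambda(\Sigma)$ as follows. The element $f_a$ multiplies by $B\varepsilon_a$, and $e_a$ contracts with $\varepsilon_a^*C$. The element $h$ is the derivation extending $T$, and $-d$ is the degree. The vector $1$ has highest weight.

The coproduct gives $\Lambda(\Sigma)\otimes\Lambda(\Sigma')=\Lambda(\Sigma\Sigma')$, where
$$\Sigma\Sigma'=\left(X\oplus X',\ \begin{pmatrix}T&BC'\\0&T'\end{pmatrix},\ \begin{pmatrix}B\\B'\end{pmatrix},\ \begin{pmatrix}C&C'\end{pmatrix}\right).$$
We have $\psi_{\Sigma\Sigma'}=\psi_\Sigma\psi_{\Sigma'}$. Twisting by $z$ replaces $T$ by $T+z$.

A system is {\it controllable} if $\sum_nT^nBE=X$, {\it observable} if $\bigcap_n\ker CT^n=0$, and {\it minimal} if it is both. In the controllable case, commutators of $h$ with the $f_a$ give all multiplications by vectors of $X$, so $1$ generates $\Lambda(\Sigma)$. In the observable case we get all contractions in the same way, so every nonzero submodule contains $1$. Hence minimal systems give simple modules.

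We use Kalman's theorem \cite{BGK}. If $\Sigma$ is controllable, $\Sigma'$ is observable and $\psi_\Sigma=\psi_{\Sigma'}$, then $T^nB\varepsilon\mapsto T'^nB'\varepsilon$ defines the unique morphism of systems $\Sigma\to\Sigma'$, and its image is minimal. Moreover, a system is minimal exactly when $\dim X$ is least among the systems with the same function $\psi$. Call this least dimension $\delta(\psi)$.

{\it A criterion.} A product of minimal systems $(X_k,T_k,B_k,C_k)$ is controllable if $T_i$ and $T_j^\times$ have no common eigenvalue for $i<j$. Indeed, if it is not controllable, there is a nonzero linear form $\xi=(\xi_k)$ with $\xi T=\lambda\xi$ and $\xi B=0$. Let $i$ and $j$ be the first and last indices with $\xi_k\neq0$. Then $\xi_iT_i=\lambda\xi_i$. Since $\sum_{k<j}\xi_kB_k=-\xi_jB_j$, we also have $\xi_jT_j^\times=\lambda\xi_j$. The case $i=j$ would give $\xi_iB_i=0$, against the controllability of the $i$-th factor. So $i<j$ and $\lambda$ is a common eigenvalue. By transposition, the product is observable if the same condition holds for $i>j$.

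{\it The example.} Consider the column vectors $p_1=(1,0)^t$, $p_2=(0,1)^t$, $p_3=(1,1)^t$, and set
$$c_k=\begin{pmatrix}0&p_kp_k^t\\0&0\end{pmatrix}\in{\rm End}(E).$$
All products $c_jc_k$ vanish. Let $V_k=\Lambda(\Sigma_k)$ for the minimal systems
$$\Sigma_0=(E,0,1,-1),\qquad \Sigma_k=(E,-1,1,c_k-1)\quad(k=1,2,3).$$
Their functions are $\psi_0=(u-1)/u$ and $\psi_k=(u+c_k)/(u+1)$. These and their shifts all commute. The spectra of $T$ and $T^\times$ are $\{0\}$ and $\{1\}$ for $\Sigma_0$, and $\{-1\}$ and $\{0\}$ for the other $\Sigma_k$.

The criterion and Kalman's theorem now give (1) and (2). Generic shifts separate the spectra of different factors, so they give (3) as well. Here the isomorphism of systems is rational in $z$ because it is the unique solution of linear equations with polynomial coefficients. The Yang--Baxter equation follows from uniqueness for a generic triple product.

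It remains to prove (4). For a nonempty $J\subset\{1,2,3\}$, put $c_J=\sum_{k\in J}c_k$. The system underlying $\bigotimes_{k\in J}S_k$ has the function
$$\psi_J=\prod_{k\in J}\psi_k\psi_0=\left(\frac{u-1}{u+1}\right)^{|J|}\left(1+\frac{c_J}{u}\right).$$
This is also the function of the product of $|J|$ copies of $(E,-1,1,-2)$ and one copy of $({\rm Im}\,c_J,0,c_J,\text{inclusion})$. These factors are minimal. The spectra of $T$ and $T^\times$ are $\{-1\}$ and $\{1\}$ for the first kind, and both are $\{0\}$ for the last factor. By the criterion this product is minimal, so
$$\delta(\psi_J)=4|J|+{\rm rank}(c_J).$$
For $|J|=1,2,3$ the rank is $1,2,2$, so $\delta(\psi_J)=5,10,14$. Thus each $S_k$ comes from a system of dimension $5$. The product of two of them has dimension $10$ and is minimal, so $S_j\otimes S_k$ is simple. The triple product has dimension $15$ and is not minimal. If it is not controllable, the exterior algebra of $\sum_nT^nBE$ is a proper nonzero submodule. If it is not observable, the ideal generated by $\bigcap_n\ker CT^n$ is one.
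\end{proof}

Adjoining the parity operator turns this example into one for an ordinary Hopf algebra, with the same submodules. So a proof of Statement \ref{full} has to use some property of $\U_q(\Glie)$ beyond the Hopf structure and the analogs of (1)--(3). We have not found a short argument of this kind for the remaining case.

\end{document}
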